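\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thm*}{Theorem}
\newtheorem*{ntt}{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\pw}{p_\omega}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Disconnected Krivine sets]{A short proof that the stabilized
Krivine set can be disconnected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B03, 46B06, 46B07, 46B45}
\keywords{Krivine's theorem, spreading models, saturation under
constraints, Ramsey's theorem}

\begin{abstract}
Let $F\subseteq[1,\infty]$ be a nonempty finite set, or an increasing
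sequence together with its limit. Beanland, Freeman and Motakis
constructed a reflexive space with an unconditional basis in which every
block subspace has Krivine set $F$, and they described the spreading
models of its subspaces. We give a short proof of their theorem, using a
simpler norm. One upper and one lower estimate for finite block sequences
determine the spreading models. By Ramsey's theorem for triples, the same
two estimates determine the Krivine set.
\end{abstract}

\maketitle

\section{Introduction}

B.~Tsirelson showed that an infinite dimensional Banach space may contain
neither $c_0$ nor any $\ell_p$ \cite{T}. By a theorem of J.-L.~Krivine,
however, one of these spaces is always finitely block represented in a
given basic sequence \cite{K}. The exponents $p\in[1,\infty]$ which occur
form the \emph{Krivine set} of the sequence, with $p=\infty$ standing for
$c_0$. H.~Rosenthal proved that one can pass to a block sequence all of
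whose further block sequences have the same Krivine set \cite{R}.
E.~Odell and Th.~Schlumprecht found a space in which this stabilized set
is $[1,\infty]$ \cite{OS}, and P.~Habala and N.~Tomczak-Jaegermann asked
whether it is always an interval \cite{HT}. K.~Beanland, D.~Freeman and
P.~Motakis gave a negative answer with the following theorem \cite{BFM},
which also settled questions on spreading models from \cite{AOST}. Our
purpose is to prove it in a simpler way.

\begin{thm*}
Suppose that $F\subseteq[1,\infty]$ is a nonempty finite set, or is formed
by a strictly increasing sequence and its limit $\pw$. There is a
reflexive Banach space $X$ with a $1$-unconditional basis such that every
infinite dimensional block subspace $Y$ of $X$ has these properties.
\begin{itemize}
\item[(i)] The Krivine set of $Y$ is $F$.
\item[(ii)] For finite $F$, the spreading models admitted by $Y$ are
precisely the $\ell_p$ with $p\in F$.
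\item[(iii)] For infinite $F$, each spreading model admitted by $Y$ is
$\ell_p$ for some $p\in F$, and $Y$ admits $\ell_p$ for each
$p\in F\setminus\{\pw\}$.
\end{itemize}
Moreover, (ii) and (iii) hold for all infinite dimensional closed
subspaces $Y$.
\end{thm*}

The construction belongs to the method of saturation under constraints,
which began in \cite{OS} and was developed by S.~A.~Argyros, Beanland and
Motakis in \cite{ABM}. We retain the general plan of \cite{BFM}. The norm
has a layer for each exponent, each layer is built on the one before it,
and averaging a block sequence moves it from one exponent to the next.
The simplification has three sources.

The first is the constraint. Each layer is a scale of seminorms
$\|\cdot\|_{k,m}$, $m\in\N$, and we measure the part of a vector on an
interval $E$ with the parameter $m=\min E$. This rule takes the place of
the norming set of \cite{BFM}, with its orders, sizes and very fast
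growing sequences.

The second is the inequality of Lemma \ref{collapse}, which bounds a layer
by one quarter of the preceding layer plus a small term. It gives the
upper $\ell_p$ estimates and also the effect of averaging. These require
separate inductions over functionals in \cite{BFM}.

The third and main one concerns the Krivine set. Spreading models are
governed by indices of infinite sequences, and these say nothing about a
finite sequence. Accordingly, the exponents outside $F$ are excluded in
\cite[Section 7]{BFM} by an independent argument, which examines the
functionals norming an array of vectors in an almost isometric copy of
$\ell_p^K$. We instead attach numbers to \emph{triples} of blocks. If they
are small on all triples from a sequence, the sequence has an upper
$\ell_{p_k}$ estimate. If they are large on all triples, it has a lower
$\ell_{p_{k-1}}$ estimate. Ramsey's theorem then excludes every $p$
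between the consecutive points $p_{k-1}$ and $p_k$ of $F$ at once.

Several ingredients are adapted from earlier work. The splitting of
intervals in Lemma \ref{split} is standard, and the device of setting
aside one exceptional interval in Lemma \ref{collapse} goes back to
\cite{OS}. The concatenation in Proposition \ref{lower} comes from
\cite[Section 7]{BFM}. The indices of Section 5 are versions of the
$\alpha$-indices of \cite{ABM,BFM}. Our numbers for triples are finite
analogues of the quantified $\alpha$-index, which D.~Kutzarova and Motakis
introduced to study a space with $\ell_1$ and $c_0$ spreading models
\cite{KM}. No result of these papers is assumed.

Section 2 lists the classical facts we need and Section 3 defines the
norm. The two estimates are proved in Section 4. They are applied to
spreading models in Sections 5 and 6, and to the Krivine set in Section 7.

\section{Preliminaries}

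Scalars are real, and $r'$ is the exponent conjugate to $r$. For
$x\in c_{00}$ and $E\subseteq\N$, we write $Ex$ for the restriction of $x$
to $E$. For nonzero vectors, we put $\nu(x)=\max\supp x$, and $x<y$ means
that $\nu(x)<\min\supp y$.

The space $\ell_p$ is \emph{finitely block represented} in a basic
sequence if, for all $n$ and $\varepsilon>0$, some $n$ successive blocks
of the sequence are $(1+\varepsilon)$-equivalent to the unit vector basis
of $\ell_p^n$. The Krivine set of a block subspace is the set of such $p$
for the block sequence which spans it. This set is closed, since the
$\ell_p^n$ norm depends continuously on $p\in[1,\infty]$.

A basic sequence $(x_j)$ \emph{generates} the basic sequence $(s_i)$ as a
\emph{spreading model} if, for all scalars $a_1,\dots,a_n$,
\[
\Big\|\sum_{i=1}^n a_ix_{j_i}\Big\|\longrightarrow
\Big\|\sum_{i=1}^n a_is_i\Big\|
\qquad\text{as } j_1\to\infty,\quad j_1<\dots<j_n .
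\]
Every normalized basic sequence has a subsequence which generates a
spreading model \cite{BS}. In particular, the definition by iterated
limits used in \cite{BFM} yields the same spreading models. We call
$(s_i)$ an \emph{$\ell_p$ spreading model} if it is equivalent to the unit
vector basis of $\ell_p$ (of $c_0$ if $p=\infty$). A space \emph{admits}
the spreading models generated by its basic sequences, up to equivalence.

Besides Krivine's theorem, we use the following classical results.
\begin{itemize}
\item (Ramsey \cite{Ra}) Given $k$ and $M$, there is $L$ such that, for
any colouring of the triples from an $L$-element set with $k$ colours,
some $M$-element subset has all its triples of one colour.
\item (James, see \cite[Section 1.c]{LT}) If a space with an unconditional
basis is not reflexive, then some normalized block sequence is equivalent
to the unit vector basis of $\ell_1$ or of $c_0$.
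\item (Bessaga and Pe\l czy\'nski, see \cite[Section 1.a]{LT}) In a space
with a basis, every infinite dimensional closed subspace contains an
isomorphic copy of a block subspace. Every normalized weakly null sequence
has a subsequence $(x_j)$ with $\|x_j-y_j\|\to0$ for some normalized block
sequence $(y_j)$.
\end{itemize}

The case $F=\{p\}$ of the Theorem is classical. Take $\ell_p$ if
$1<p<\infty$, the Figiel--Johnson space $T$ if $p=1$, and $T^*$ if
$p=\infty$ \cite{T,FJ}. These spaces are reflexive and have
$1$-unconditional bases. In each, any $n$ successive normalized blocks
supported beyond $n$ are equivalent to the basis of $\ell_p^n$, with a
constant independent of $n$. So all spreading models are $\ell_p$, and $p$
is the only possible element of a Krivine set. From now on $F$ has at
least two points.

\section{The construction of the space $X$}

Put $\pw=\max F$, so that $\pw'<\infty$. List $F$ in increasing order as
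$p_1<p_2\leqslant p_3\leqslant\cdots$, where $p_k=\pw$ for all
$k\geqslant\#F$ if $F$ is finite. In both cases
\[
F=\{p_k:k\in\N\}\cup\{\pw\}\qquad\text{and}\qquad p_k\to\pw .
\]

\begin{ntt}
A \emph{family} is a finite collection $\E$ of pairwise disjoint, nonempty
finite intervals of $\N$. We denote by $\min\E$ the least integer that it
covers, with $\min\varnothing=\infty$. The family is \emph{admissible} if
$\#\E\leqslant2^{\min\E}$. Subfamilies of admissible families are
admissible.
\end{ntt}

Given a norm $\|\cdot\|$ on $c_{00}$ and $m\in\N$, define
\[
\|x\|_{0,m}=\frac14\sup\sum_{E\in\E}c_E\|Ex\| .
\]
The supremum is over all families $\E$ and all coefficients with
$0\leqslant c_E\leqslant1/m$ and $\|(c_E)\|_{\ell_{\pw'}}\leqslant1$. For
$k\geqslant1$, define recursively
\begin{align*}
S_k(\E,x)&=\frac14\Big\|\big(\|Ex\|_{k-1,\min E}\big)_{E\in\E}
\Big\|_{\ell_{p_k}},\\
\|x\|_{k,m}&=\sup\big\{S_k(\E,x):\ \E\text{ is admissible and }
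\min\E\geqslant m\big\}.
\end{align*}
We want a norm which satisfies
\begin{equation}\label{norm}
\|x\|=\max\Big\{\|x\|_\infty,\ \sup_{k\geqslant0}\|x\|_{k,1}\Big\}.
\end{equation}
It is obtained as in \cite{FJ}. Start from $\|\cdot\|_\infty$, and
repeatedly replace the current norm by the right hand side of
\eqref{norm}. This operation is monotone, preserves the upper bound
$\|\cdot\|_{\ell_1}$, and commutes with increasing pointwise limits. Hence
the iterates increase to a solution of \eqref{norm}. Let $X$ be the
completion of $c_{00}$ under this norm.

\begin{rem}\label{basic}
The following facts are immediate from the construction.
\begin{itemize}
\item[(i)] The functions $\|\cdot\|$, $\|\cdot\|_{k,m}$ and
$S_k(\E,\cdot)$ are seminorms, and they do not increase when the moduli of
the coordinates are decreased. The unit vectors form a normalized
$1$-unconditional basis of $X$.
\item[(ii)] We have $\|x\|_{k,m+1}\leqslant\|x\|_{k,m}\leqslant\|x\|$, and
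$S_k(\E,x)\leqslant\|x\|$ when $\E$ is admissible. If $\E$ is partitioned
into subfamilies, then $S_k(\E,x)$ is the $\ell_{p_k}$ sum of their
values.
\item[(iii)] By duality,
$\frac14\|(\|Ex\|)_{E\in\E}\|_{\ell_{\pw}}\leqslant\|x\|_{0,1}
\leqslant\|x\|$ for every family $\E$. So every normalized block sequence
satisfies
\begin{equation}\label{base}
\Big\|\sum_j a_jx_j\Big\|\geqslant\tfrac14\|a\|_{\ell_{\pw}} .
\end{equation}
\end{itemize}
\end{rem}

\section{Norm estimates on block sequences of $X$}

In this section we prove the two estimates on which the rest of the paper
depends. We first treat the layers whose exponent is too large to spoil an
upper $\ell_r$ estimate.

\begin{lem}\label{split}
Let $1\leqslant r\leqslant\pw$, and let $(x_j)_{j=1}^n$ be a normalized
block sequence with $\|\sum b_jx_j\|\leqslant C\|b\|_{\ell_r}$ for all
scalars $(b_j)$. Put $\gamma=1-\pw'/r'$. If $x=\sum a_jx_j$ and
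$\|a\|_{\ell_r}=1$, then
\begin{itemize}
\item[(i)] $\|x\|_{0,m}\leqslant\|a\|_{\ell_{\pw}}+\frac C2m^{-\gamma}$
for all $m$;
\item[(ii)] $\|x\|_{i,1}\leqslant1+\frac C2$ for all $i\geqslant1$ with
$p_i\geqslant r$.
\end{itemize}
\end{lem}

\begin{proof}
Fix a family $\E$. Let $\E_j$ consist of its intervals which meet the
support of $x_j$ and no other support, and let $\mathcal C$ consist of
those which meet at least two supports. The remaining intervals contribute
nothing. An interval of $\mathcal C$ which meets $\supp x_j$ contains its
first or its last point, so at most two of them meet $\supp x_j$. The
hypothesis and unconditionality therefore give
\begin{equation}\label{cross}
\big\|(\|Ex\|)_{E\in\mathcal C}\big\|_{\ell_r}\leqslant2C .
\end{equation}

(i) Let $(c_E)$ be as in the definition of $\|x\|_{0,m}$. By Remark
\ref{basic}(iii),
$\frac14\|(\|Ex\|)_{E\in\E_j}\|_{\ell_{\pw}}\leqslant|a_j|$. So by
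H\"older's inequality the $\E_j$ together contribute at most
$\|a\|_{\ell_{\pw}}$. Since
$\|c\|_{\ell_{r'}}\leqslant\|c\|_\infty^\gamma
\|c\|_{\ell_{\pw'}}^{1-\gamma}\leqslant m^{-\gamma}$, H\"older's
inequality and \eqref{cross} show that $\mathcal C$ contributes at most
$\frac C2m^{-\gamma}$.

(ii) If $\E$ is admissible, then
$S_i(\E_j,x)=|a_j|S_i(\E_j,x_j)\leqslant|a_j|$, while
$S_i(\mathcal C,x)\leqslant C/2$ by \eqref{cross}. Hence
$S_i(\E,x)\leqslant\|a\|_{\ell_{p_i}}+C/2\leqslant1+C/2$.
\end{proof}

To deal with the other layers, consider a family which begins in a block
$u$ and passes a block $v$. The next quantity measures how much it can
then see of a later block $w$.

\begin{defn}
For nonzero $u<v<w$ in $c_{00}$ and $i\geqslant1$, set
\[
\beta_i(u,v,w)=\sup\big\{S_i(\E,w):\ \#\E\leqslant2^{\nu(u)}
\text{ and }\min\E>\nu(v)\big\}.
\]
A normalized block sequence $(x_j)_{j=1}^n$ is \emph{$k$-flat} if
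$\beta_i(x_s,x_t,x_j)\leqslant1/n$ whenever $1\leqslant i<k$ and $s<t<j$.
In particular, every such sequence is $1$-flat.
\end{defn}

\begin{lem}\label{collapse}
Let $(x_j)_{j=1}^n$ be $k$-flat and $x=\sum a_jx_j$. For $1\leqslant i<k$
and all $m$,
\[
\|x\|_{i,m}\leqslant\tfrac14\|x\|_{i-1,m}+3\|a\|_\infty .
\]
\end{lem}

\begin{proof}
Let $\E$ be admissible, with $\min\E\geqslant m$ and $S_i(\E,x)\neq0$. Let
$s$ be the least index with $\min\E\leqslant\nu(x_s)$. Then
$\#\E\leqslant2^{\nu(x_s)}$, and $\E$ misses the supports of
$x_1,\dots,x_{s-1}$. The terms $j=s,s+1$ of $x$ contribute at most
$2\|a\|_\infty$ to $S_i(\E,x)$. It remains to consider
$z=\sum_{j>s+1}a_jx_j$, when $s+1<n$.

Let $\E'=\{E\in\E:\min E>\nu(x_{s+1})\}$. By flatness,
\[
S_i(\E',z)\leqslant\sum_{j>s+1}|a_j|\,\beta_i(x_s,x_{s+1},x_j)
\leqslant\|a\|_\infty .
\]
Any other interval $E\in\E$ which meets $\supp z$ contains $\nu(x_{s+1})$,
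so there is at most one. It contributes
$\frac14\|Ez\|_{i-1,\min E}\leqslant\frac14\|x\|_{i-1,m}$.
\end{proof}

\begin{prop}\label{upper}
If $(x_j)_{j=1}^n$ is $k$-flat, then
$\|\sum a_jx_j\|\leqslant4\|a\|_{\ell_{p_k}}$ for all scalars $(a_j)$.
\end{prop}

\begin{proof}
Let $C<\infty$ be the best constant in this inequality for the given
sequence. Take $x=\sum a_jx_j$ with $\|a\|_{\ell_{p_k}}=1$ and $\|x\|=C$.
Clearly $\|x\|_\infty\leqslant1$. Lemma \ref{split} gives
$\|x\|_{i,1}\leqslant1+C/2$ for $i=0$ and for $i\geqslant k$. Lemma
\ref{collapse} gives $\|x\|_{i,1}\leqslant3+C/4$ for $1\leqslant i<k$. By
\eqref{norm}, $C\leqslant\max\{1+C/2,\ 3+C/4\}$, and so $C\leqslant4$.
\end{proof}

\begin{prop}\label{lower}
Let $(x_j)$ be a finite or infinite block sequence with
$\beta_k(x_1,x_{j-1},x_j)>\delta>0$ for all $j\geqslant3$. If
$n\geqslant2$ and $J$ is a set of $n$ indices, all greater than $n$, then
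for all scalars $(a_j)_{j\in J}$,
\[
\Big\|\sum_{j\in J}a_jx_j\Big\|\geqslant
\Big\|\sum_{j\in J}a_jx_j\Big\|_{k,n}\geqslant\delta\|a\|_{\ell_{p_k}} .
\]
\end{prop}

\begin{proof}
For $j\in J$, choose a family $\E_j$ with
$\#\E_j\leqslant2^{\nu(x_1)}$, $\min\E_j>\nu(x_{j-1})$ and
$S_k(\E_j,x_j)>\delta$. Intersect its intervals with $[1,\nu(x_j)]$ and
discard the empty ones. The surviving intervals keep their left endpoints,
so $S_k(\E_j,x_j)$ is unchanged. Now $\E_j$ lies in
$(\nu(x_{j-1}),\nu(x_j)]$, and $\E=\bigcup_{j\in J}\E_j$ is a family with
\[
\min\E\geqslant\nu(x_n)+1\geqslant\nu(x_1)+n
\qquad\text{and}\qquad
\#\E\leqslant n2^{\nu(x_1)}\leqslant2^{\min\E}.
\]
Thus $\E$ is admissible and $\min\E\geqslant n$. Finally,
$S_k(\E,\sum_{j\in J}a_jx_j)$ is the $\ell_{p_k}$ sum of the numbers
$|a_j|S_k(\E_j,x_j)$.
\end{proof}

\section{Spreading models of block sequences of $X$}

We now decide which of the two estimates apply along an infinite sequence.

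\begin{defn}
For a bounded block sequence $(x_j)$ and $i\geqslant0$, let
\[
\alpha_i=\lim_{m\to\infty}\limsup_{j\to\infty}\|x_j\|_{i,m}.
\]
The \emph{type} of $(x_j)$ is the least $k\in\N$ with $\alpha_{k-1}>0$. If
there is no such $k$, the type is $\omega$.
\end{defn}

If the norms $\|x_j\|$ are bounded away from zero, then normalizing the
sequence does not change its type.

\begin{lem}\label{select}
Let $(x_j)$ be a normalized block sequence of type $\tau$.
\begin{itemize}
\item[(i)] If $k,n\in\N$ and $k\leqslant\tau$, then every infinite
subsequence of $(x_j)$ contains a $k$-flat subsequence of length $n$.
\item[(ii)] If $\tau=k<\omega$, then some infinite subsequence satisfies
the hypothesis of Proposition \ref{lower} for this $k$ and some
$\delta>0$.
\end{itemize}
\end{lem}

\begin{proof}
For $u<v<w$ we have
\begin{equation}\label{compare}
\tfrac14\|w\|_{i-1,\nu(v)+1}\leqslant\beta_i(u,v,w)
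\leqslant2^{\nu(u)}\|w\|_{i-1,\nu(v)+1}.
\end{equation}
The left inequality uses the single interval $(\nu(v),\nu(w)]$, and the
right one follows by estimating each interval separately.

(i) Here $\alpha_{i-1}=0$ for $1\leqslant i<k$. So for each $s$ there is
$N_s>s$ such that $\|x_j\|_{i-1,N_s}\leqslant2^{-\nu(x_s)}/n$ for all
these $i$ and all $j\geqslant N_s$. Choose $n$ indices from the given
subsequence, each at least as large as $N_s$ for every earlier chosen $s$.
If $s<t<j$ are among them, then $j>t\geqslant N_s$ and
$\nu(x_t)\geqslant t\geqslant N_s$. By \eqref{compare},
$\beta_i(x_s,x_t,x_j)\leqslant1/n$.

(ii) For every $m$ there are infinitely many $j$ with
$\|x_j\|_{k-1,m}>\alpha_{k-1}/2$. So we can recursively choose a
subsequence $(y_j)$ with $\|y_j\|_{k-1,\nu(y_{j-1})+1}>\alpha_{k-1}/2$ for
$j\geqslant2$. By \eqref{compare}, we may take $\delta=\alpha_{k-1}/8$.
\end{proof}

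\begin{prop}\label{model}
A normalized block sequence of type $\tau$ has a subsequence which
generates an $\ell_{p_\tau}$ spreading model.
\end{prop}

\begin{proof}
If $\tau<\omega$, first pass to the subsequence of Lemma
\ref{select}(ii). In either case, pass to a subsequence generating a
spreading model $(s_i)$. This model dominates the basis of
$\ell_{p_\tau}$, by Proposition \ref{lower} if $\tau<\omega$ and by
\eqref{base} if $\tau=\omega$.

For each integer $k\leqslant\tau$, Lemma \ref{select}(i) provides $k$-flat
subsequences of every finite length arbitrarily far out. Proposition
\ref{upper} gives $\|\sum a_is_i\|\leqslant4\|a\|_{\ell_{p_k}}$ for
finitely supported $a$. Take $k=\tau$ if $\tau<\omega$, and let
$k\to\infty$ otherwise.
\end{proof}

\section{Spreading models of subspaces of $X$}

To find all the required spreading models in a subspace, we change the
type of a sequence by averaging.

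\begin{prop}\label{cycle}
Let $Y$ be a block subspace of $X$, and let $\mathcal T$ be the set of
types of normalized block sequences in $Y$.
\begin{itemize}
\item[(i)] If $k\in\mathcal T$ and $p_k<\pw$, then $k+1\in\mathcal T$.
\item[(ii)] $1\in\mathcal T$.
\end{itemize}
Consequently, for every $k\in\N$, some normalized block sequence in $Y$
generates an $\ell_{p_k}$ spreading model.
\end{prop}

\begin{proof}
(i) Take a normalized block sequence of type $k$ in $Y$, and let $(x_j)$
and $\delta$ be the subsequence and the constant from Lemma
\ref{select}(ii). By Lemma \ref{select}(i) there are successive sets
$J_n$, $n\geqslant2$, with $\#J_n=n<\min J_n$, such that
$(x_j)_{j\in J_n}$ is $k$-flat. Put
\[
u_n=n^{-1/p_k}\sum_{j\in J_n}x_j .
\]
Propositions \ref{lower} and \ref{upper} give
$\delta\leqslant\|u_n\|_{k,n}\leqslant\|u_n\|\leqslant4$. So $(u_n)$ has
$\alpha_k\geqslant\delta$. On the other hand, Lemma \ref{split}(i) with
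$r=p_k$ and $C=4$, and Lemma \ref{collapse}, give
\begin{align*}
\|u_n\|_{0,m}&\leqslant n^{1/\pw-1/p_k}+2m^{-\gamma},\\
\|u_n\|_{i,m}&\leqslant\tfrac14\|u_n\|_{i-1,m}+3n^{-1/p_k}
\qquad(1\leqslant i<k).
\end{align*}
Since $p_k<\pw$, we have $\gamma>0$, and both powers of $n$ tend to zero.
The first line shows that $(u_n)$ has $\alpha_0=0$. The second then gives
$\alpha_1=\dots=\alpha_{k-1}=0$. Thus $(u_n)$ has type $k+1$.

(ii) The set $\mathcal T$ is nonempty, so (i) implies that
$\sup_{\tau\in\mathcal T}p_\tau=\pw$. Hence for each $n$ there are
$\tau\in\mathcal T$ and an integer $k\leqslant\tau$ with
$n^{1/p_k}\leqslant2n^{1/\pw}$. By Lemma \ref{select}(i), $Y$ contains
$k$-flat sequences $(x_j)_{j=1}^n$ arbitrarily far out. Choose one for
each $n$, in such a way that the vectors
\[
u_n=n^{-1/\pw}\sum_{j=1}^nx_j
\]
are successive. By Proposition \ref{upper}, $\|u_n\|\leqslant8$. Using the
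intervals $[\min\supp x_j,\nu(x_j)]$, each with coefficient
$n^{-1/\pw'}$, we get $\|u_n\|_{0,m}\geqslant1/4$ whenever
$m\leqslant n^{1/\pw'}$. Since $\pw'<\infty$, the sequence $(u_n)$ has
$\alpha_0\geqslant1/4$, and so it has type $1$.

By (ii) and (i), the set $\{p_\tau:\tau\in\mathcal T\}$ contains every
$p_k$. The last assertion now follows from Proposition \ref{model}.
\end{proof}

\begin{cor}\label{reflexive}
The space $X$ is reflexive.
\end{cor}

\begin{proof}
Otherwise, by James' theorem, there is a block subspace in which all
normalized block sequences are equivalent to the basis of $\ell_1$, or all
to the basis of $c_0$. But its block sequences generate both $\ell_{p_1}$
and $\ell_{p_2}$ spreading models, and $p_1<p_2$.
\end{proof}

\begin{thm}\label{first}
Let $Y$ be an infinite dimensional closed subspace of $X$. Every spreading
model admitted by $Y$ is $\ell_p$ for some $p\in F$, and $Y$ admits
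$\ell_{p_k}$ for every $k\in\N$.
\end{thm}

\begin{proof}
Suppose that a basic sequence in $Y$ generates a spreading model. Its
norms converge to a positive limit, so we may assume that it is
normalized. By reflexivity it is weakly null. The Bessaga--Pe\l czy\'nski
principle gives a normalized block sequence of $X$ which generates the
same spreading model, and Proposition \ref{model} applies. The second
assertion follows from Proposition \ref{cycle}, because $Y$ contains an
isomorphic copy of a block subspace.
\end{proof}

\section{The Krivine set of $X$}

It remains to exclude the exponents outside $F$. The argument rules out
even uniformly isomorphic block copies of $\ell_p^L$.

\begin{thm}\label{second}
Let $p\in[1,\infty]\setminus F$ and $C\geqslant1$. There is $L\in\N$ such
that no normalized block sequence $(x_j)_{j=1}^L$ in $X$ satisfies
\begin{equation}\label{copy}
C^{-1}(\#J)^{1/p}\leqslant\Big\|\sum_{j\in J}x_j\Big\|
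\leqslant C(\#J)^{1/p}
\end{equation}
for all nonempty $J\subseteq\{1,\dots,L\}$.
\end{thm}

\begin{proof}
If $p>\pw$, this follows from \eqref{base}. If $p<p_1$, it follows from
Proposition \ref{upper} with $k=1$. Otherwise $p_{k-1}<p<p_k$ for some
$k\geqslant2$. Choose first $n\geqslant2$ and then $M\geqslant n$ so that
\[
4n^{1/p_k}<C^{-1}n^{1/p}
\qquad\text{and}\qquad
n^{-1}M^{1/p_{k-1}}>CM^{1/p}.
\]
Let $(x_j)_{j=1}^L$ be a normalized block sequence. Colour each triple
$s<t<j$ by the least $i\in\{1,\dots,k-1\}$ with
$\beta_i(x_s,x_t,x_j)>1/n$, and by $k$ if there is no such $i$. If $L$ is
large enough in terms of $k$ and $M$, Ramsey's theorem gives a subsequence
of length $2M$ whose triples all have one colour.

If the colour is $k$, then the first $n$ terms of this subsequence are
$k$-flat. By Proposition \ref{upper}, their sum has norm at most
$4n^{1/p_k}$. If the colour is $i<k$, then by Proposition \ref{lower} the
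sum of the last $M$ terms has norm at least
$n^{-1}M^{1/p_i}\geqslant n^{-1}M^{1/p_{k-1}}$. In both cases
\eqref{copy} fails.
\end{proof}

\begin{proof}[Proof of the Theorem]
The basis of $X$ is $1$-unconditional by Remark \ref{basic}, and $X$ is
reflexive by Corollary \ref{reflexive}. Theorem \ref{first} gives (ii) and
(iii) for all infinite dimensional closed subspaces, since
$\{p_k:k\in\N\}$ is $F$ in the finite case and $F\setminus\{\pw\}$ in the
infinite case.

Let $Y$ be a block subspace. By Theorem \ref{second}, its Krivine set is
contained in $F$. Conversely, fix $k\in\N$. By Proposition \ref{cycle},
some block sequence $(x_j)$ in $Y$ generates an $\ell_{p_k}$ spreading
model $(s_i)$. By Krivine's theorem some $\ell_p$ is finitely block
represented in $(s_i)$, and necessarily $p=p_k$. Every initial segment of
$(s_i)$ is $(1+\varepsilon)$-equivalent to a finite subsequence of
$(x_j)$, for every $\varepsilon>0$. So $p_k$ belongs to the Krivine set of
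$Y$. This set is closed, hence it also contains $\pw$. This proves (i).
\end{proof}

\begin{rem}
When $F$ is infinite, neither the Theorem nor our proof asserts that every
subspace admits $\ell_{\pw}$ as a spreading model. The corresponding
question was also left open in \cite{BFM}.
\end{rem}

\end{document}
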